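# Short loops have bounded total density in interacting random walk loop soups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien, Quattropani, Quitmann and Taggi bounded the density of loops of each fixed length in an interacting loop soup, uniformly in the inverse temperature. They left open whether, in dimension $d\ge3$, the total local time of all microscopic loops is uniformly bounded. We prove such a bound for a class of weights that includes the spin $O(N)$ weights for every real $N>0$ and the Bose gas weight. For spin-type weights we also prove that, at low temperature, almost all local time belongs to macroscopic loops. This holds with free boundary conditions, and its proof does not use reflection positivity.

## 1. Introduction

Fix a finite simple graph, $N,\beta>0$ and $U:\mathbb N_0\to(0,\infty)$, and put $\theta=N/2$. The random walk loop soup gives a sequence $(\gamma_1,\dots,\gamma_r)$ of rooted oriented loops probability proportional to
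$$\frac{\theta^r}{r!}\prod_{i=1}^r\frac{\beta^{|\gamma_i|}}{|\gamma_i|}\prod_xU(n_x),\tag{1.1}$$
where $n_x$ is the total number of visits to $x$. Let $\rho(k)$ be the expected number of loops of length $k$ divided by the number of sites. Write $\rho_L(k)$ when the graph is the box $\Lambda=\{1,\dots,L\}^d$ with free boundary conditions.

### Previous results

Forien, Quattropani, Quitmann and Taggi [FQQT, Theorem 1.2 and its proof] consider weights with $U(n)/U(n-1)=O(1/n)$. On bipartite graphs of maximal degree $\Delta$ they prove
$$\rho(k)\le N\big(\Delta^2\max\{e^{N/2},2e/N\}\big)^{k/2}.$$
This is uniform in $\beta$ but grows exponentially in $k$. They pose the problem of bounding the whole microscopic local time, $\sum_kk\rho(k)$ in the infinite-volume limit, uniformly in $\beta$ for $d\ge3$. Their aim is a proof of the phase transition without reflection positivity.

Macroscopic loops were obtained by Quitmann and Taggi [QT] for a wide class of interactions, extending a result of Benassi and Ueltschi [BU] for $N=2$. The proof in [QT] uses reflection positivity, and requires an even torus and an integer $N\ge2$. The recent work [KTW] on dimers and lattice permutations also rests on reflection positivity.

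### New results

Put $g(n)=(n+1)U(n+1)/U(n)$. We use one of two hypotheses.

* **(A)** $N>0$ is real, and $g\asymp\bar g$ for a non-increasing $\bar g>0$ with $\inf_n\bar g(2n)/\bar g(n)>0$.
* **(B)** $N$ is a positive integer, and $g(n)=\bar g(n)$ for all large $n$, where $\bar g>0$ is non-increasing.

Hypothesis (A) covers the spin weight $U(n)=\Gamma(\theta)/(2^n\Gamma(n+\theta))$ and the weights $(n!)^{-s}$, $s\ge1$. Hypothesis (B) covers the Bose gas weight $U(n)=e^{-\alpha\binom n2}$, $\alpha>0$.

Let $n_*$ be the least integer $n\ge0$ with $2d\beta\bar g(n)\le n+1$. Then $n_*\to\infty$ as $\beta\to\infty$, and $n_*\asymp\beta$ for the spin weight. By Proposition 6 below, the total local time $\sum_kk\rho_L(k)$ is of order $n_*$ for large $\beta$ and large even $L$.

**Theorem 1.** *Let $d\ge3$ and assume (A) or (B). There is $C=C(d,N,U)$ such that, for all $\beta>0$ and all $K$,*
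$$\limsup_{L\to\infty,\ L\text{ even}}\ \sum_{k\le K}k\rho_L(k)\le C.$$

**Theorem 2.** *Let $d\ge3$ and assume (A). For every $\varepsilon>0$ there are $\kappa>0$, $\beta_0$ and $L_0$ such that, for $\beta\ge\beta_0$ and $L\ge L_0$,*
$$\sum_{k\le\kappa n_*L^d}k\rho_L(k)\le\varepsilon\sum_kk\rho_L(k).$$

Thus macroscopic loops occur in free boxes for every real $N>0$, and they carry almost all the local time. As a by-product we get long-range order for the classical spin $O(N)$ model in free boxes. For $N\ge3$, the classical routes to low-temperature order are reflection positivity [FSS] and Balaban's renormalization group [Ba].

**Corollary 3.** *For $d\ge3$ and integer $N\ge2$, there is $c>0$ such that the ferromagnetic spin $O(N)$ model on $\Lambda$ satisfies $\sum_{x,y}\langle\varphi_x\cdot\varphi_y\rangle\ge cL^{2d}$ for all large $\beta$ and $L$.*

The exponential growth in [FQQT] can also be removed with no hypothesis on the graph or the weight.

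**Proposition 4.** *Whenever (1.1) is normalizable, $\sum_{k\le K}k\rho(k)\le\max(1,\theta)K/2$ for all $K$. In particular $\rho(k)\le\max(1,\theta)/2$.*

**Scope.** The problem in [FQQT] is posed for every $U$ with bounded $g$, and we do need the extra regularity (A) or (B). That paper also writes the microscopic local time as $\sum_kk\limsup_L\rho_L(k)$, with a separate upper limit for each $k$. Theorem 1 bounds this sum along any sequence of even boxes on which the densities converge, and every sequence has such a subsequence. We do not prove convergence along the full sequence. Under (A), reflection positivity is not used anywhere. Under (B), a chessboard estimate enters only in the local estimate of Proposition 6.

**Method.** We borrow a strategy from the recent proof of spontaneous magnetization in the quantum Heisenberg ferromagnet [O]: treat test points as pins, expose the cycles avoiding the pins, and compare the rest with a Markov chain. The multipoint estimate in [O] uses stable polynomials at loop weight two. Here it is replaced by a strand-by-strand exploration valid for every loop weight (Section 3), based on a symmetry akin to the BEST theorem. We combine this with a deterministic statement about binary trees of bad sites (Section 4). The counting of such trees follows Ráth [R].

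From now on $d\ge3$. Constants $c,C$ depend only on $d,N,U$ unless indicated.

## 2. Preliminaries

We use the link representation of [QT]. Label the $m_e$ crossings of each edge $e$ uniformly at random, and forget the order and the roots of the loops. Each resulting configuration arises in $r!\prod_i|\gamma_i|$ ways, so it has weight
$$\theta^{\#\text{cycles}}\prod_e\frac{\beta^{m_e}}{m_e!}\prod_xU(n_x),\qquad 2n_x=\sum_{e\ni x}m_e.\tag{2.1}$$
If we also forget orientations, a configuration is a set of labelled links with a pairing of the link-ends at each site, and $\theta$ in (2.1) becomes $N$.

An oriented link $a$ is an *arc* from $a^-$ to $a^+$. Write $\nabla_af=f(a^+)-f(a^-)$. Given the set $A$ of arcs, the cycles are those of a *routing*: a permutation $\sigma$ of $A$ with $(\sigma a)^-=a^+$. Its conditional law is $\mathbb P_A(\sigma)\propto\theta^{\#\text{cycles}}$. Let $Y(X)$ be the number of cycles visiting a set $X$ of sites.

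**Lemma 5.**

1. *Under $\mathbb P_A$, the cycles that visit $x$ at most $u$ times make at most $\max(1,\theta)u$ visits to $x$ in expectation.*
2. *For $t\ge1$, $\mathbb E_At^{Y(X)}\le\prod_{x\in X}(n_x+2)^{C(t,\theta)}$.*

*Proof.* Given the routing away from $x$, the routing at $x$ is an Ewens$(\theta)$ permutation of the $n=n_x$ excursions from $x$. The expected number of points in its $j$-cycles is
$$\theta\prod_{i=n-j}^{n-1}\frac{i+1}{i+\theta},\qquad 1\le j\le n.$$
For $\theta\ge1$ this is at most $\theta$. For $\theta<1$ it increases in $j$ and sums to $n$. This proves (1).

For (2), add the sites of $X$ one at a time. At a new site, generate the Ewens permutation by the Chinese restaurant process, inserting first the excursions that visit earlier sites. These insertions determine the number of cycles visiting earlier sites. The later insertions open new cycles independently, and so multiply the expectation by at most $\prod_{j=0}^{n-1}(1+t\theta/(j+\theta))\le(n+2)^{C}$. ∎

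A loop of length at most $K$ visits a site at most $K/2$ times, so (1) proves Proposition 4.

For parameters $M,H$, call a site $x\in\Lambda$ *regular* if $M\le m_e\le HM$ for every edge $e$ at $x$. Then $M\le n_x\le dHM$. The following local estimate is proved in Section 7.

**Proposition 6.** *Assume (A) or (B). Then $\mathbb En_x^2\le C(n_*+1)^2$ for all $\beta,L,x$. There are constants $c_0,H$ such that, with $M=c_0n_*$, the following hold for large $\beta$.*

1. *Under (A), for every $L\ge2$ and $F\subset\Lambda$, $\ \mathbb P(\text{all sites of }F\text{ are irregular})\le e^{-cM|F|}$.*
2. *Fix $r$. Let $z$ be independent of the soup and uniform among the vectors for which $z+\{1,\dots,r\}^d$ lies in the interior of $\Lambda$. For all large even $L$ and all $F\subset\{1,\dots,r\}^d$, $\ \mathbb P(\text{all sites of }z+F\text{ are irregular})\le2e^{-cM|F|}$.*

## 3. A return estimate

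Fix $A$ and sets $I'\subset I\subset J\subset A$ with $|I\setminus I'|\le1$. Cut the arcs of $J$. Each $a\in J$ starts a *strand* $a,\sigma a,\sigma^2a,\dots$, which ends at the next arc of $J$, denoted $\pi(a)$. Let $R_\sigma$ be the set of uncut arcs in strands starting from $J\setminus I'$, and put
$$\mathcal D_\sigma(f)=\sum_{a\in R_\sigma}(\nabla_af)^2+\sum_{a\in J\setminus I}\big(f(a^-)^2+f(a^+)^2\big).$$
A law $\mathbb Q$ on routings is *$J$-neutral* if $\mathbb Q(\sigma)$ depends only on the collection of cycles of $\sigma$ that avoid $J$.

**Lemma 7.** *Let $\mathbb Q$ be $J$-neutral and let $\delta>0$.*

1. *The probability that $\pi(I')\subset I$ and that $\sum_{a\in I}f(a^-)^2\le\delta\mathcal D_\sigma(f)$ for all $f\ge0$ is at most $(8\delta)^{|I'|/2}$.*
2. *If $I=I'=\{a\}$, the probability that $\pi(a)=a$ and that $f(a^-)^2+f(a^+)^2\le\delta\mathcal D_\sigma(f)$ for all $f\ge0$ is at most $2\delta$.*

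*Proof.* Regard a cut arc $a$ as an *exit* leaving $a^-$ together with an *entrance* into $a^+$. A *network* is a collection of uncut arcs, entrances and exits with equally many incoming and outgoing elements at each site. A *threading* is a choice, at each site, of a bijection from incoming to outgoing elements, such that no closed cycle is formed.

*Step 1: harmonicity.* Take a uniform threading of a network, and a set $O$ of exits. We claim that the probability of reaching $O$ from an incoming element at $x$ is the same for all such elements. Call it $h(x)$, and put $h=0$ at unused sites.

To prove the claim, fix the bijections away from $x$. Call an outgoing element at $x$ *final* if it reaches an exit without returning to $x$. Composing the bijection at $x$ with a permutation of the final elements creates no cycle. So the path from any incoming element leaves $x$ for the last time through a uniformly distributed final element. This proves the claim.

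Put $\hat h(a)=h(a^+)$ for an uncut arc and $\hat h(a)=\mathbf 1_O(a)$ for an exit. Count in two ways the expected number of passages through $x$ that lead to $O$. This shows that $h(x)$ is the average of $\hat h$ over the elements leaving $x$. Summing over all outgoing elements gives
$$\sum_a\big(\hat h(a)-h(a^-)\big)^2=\sum_a\big(\hat h(a)^2-h(a^-)^2\big)=|O|-\sum_{\text{entrances}}h(a^+)^2,$$
where the last equality uses the balance at each site. Equivalently,
$$\mathcal F(h):=\sum_{\text{uncut}}(\nabla_ah)^2+\sum_{\text{exits}}h(a^-)^2+\sum_{\text{entrances}}h(a^+)^2=2\sum_{a\in O}h(a^-).\tag{3.1}$$

*Step 2: exploration.* Condition on the cycles avoiding $J$. By neutrality, the rest is a uniform threading of a network. If we reveal one strand and delete it, together with its entrance and exit, we again have a uniform threading of a network.

Call a network *conducting* if its form $\mathcal F$ satisfies $\sum_{a\in I}f(a^-)^2\le\delta\mathcal F(f)$ for all $f\ge0$. Reveal and delete the strands from $I'$ one at a time. Stop with failure if the current network is not conducting, or if a strand exits outside $I$.

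Suppose that $j\ge1$ entrances of $I'$ remain and there has been no failure. The set $O$ of remaining exits of $I$ has size at most $j+1\le2j$. By (3.1) and Cauchy–Schwarz, $\mathcal F(h)\le2\sqrt{|O|\delta\mathcal F(h)}$, so
$$\mathcal F(h)\le4\delta|O|\le8\delta j.$$
Hence some remaining entrance $a$ of $I'$ has $h(a^+)\le\sqrt{8\delta}$. Reveal its strand next. With this rule, the whole exploration succeeds with probability at most $(8\delta)^{|I'|/2}$.

On the event in (1), the exploration never deletes an arc of $R_\sigma$, or either half of an arc of $J\setminus I$. So $\mathcal F\ge\mathcal D_\sigma$ throughout, and the exploration succeeds. This proves (1).

The event in (2) requires the initial network to satisfy $f(a^-)^2+f(a^+)^2\le\delta\mathcal F(f)$ for all $f\ge0$. Taking $O=\{a\}$ then gives $\mathcal F(h)\le4\delta$, so $h(a^+)\le\sqrt{\delta\mathcal F(h)}\le2\delta$. ∎

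## 4. Good and bad boxes

This section is deterministic. Let $\ell$ be an integer, sufficiently large in terms of $d$. Take integers $\ell_k$ with $\ell k\le\ell_k\le2\ell^2k^2$, and put $L_k=\ell_1\cdots\ell_k$. The *$k$-boxes* are the cubes $L_kv+\{1,\dots,L_k\}^d$, $v\in\mathbb Z^d$, so $0$-boxes are sites. The *children* of a $k$-box are the $(k-1)$-boxes it contains. Two $k$-boxes are *adjacent* if they share a face.

A *$k$-tree* in a $k$-box is a set of $2^k$ sites obtained by choosing two children, then two children of each, and so on. The number of $k$-trees inside a given $(k+1)$-box is at most
$$\ell_{k+1}^d\prod_{j\le k}\ell_j^{\,2d\cdot2^{k-j}}\le C_\ell^{2^k}.\tag{4.1}$$

Suppose that each site is declared good or bad. A $k$-box, $k\ge1$, is *good* if at most one of its children is bad. A *good tree* is a tree in a good box obtained by always choosing good children.

For a good box $B$, define $f_B$ recursively as the average of the values of its good children, starting from $f_{\{x\}}=f(x)$. Let $\mathcal E_X(f)$ be the sum of $(f(x)-f(y))^2$ over the edges whose endpoints are both good and in $X$. Write $\mathcal E=\mathcal E_{\mathbb Z^d}$.

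We use the standard fact that a product of $d\ge3$ nontrivial paths stays connected when at most two vertices are deleted. In particular, the good children of a good box are connected.

**Lemma 8.** *The following hold for every $f$.*

1. *Suppose that good $(k-1)$-boxes $P,P'$ are joined by a path of good $(k-1)$-boxes inside a union $X$ of at most two $k$-boxes. Then $(f_P-f_{P'})^2\le C_\ell3^{-k}\mathcal E_X(f)$. If the parent $B$ of $P'$ is good, the same bound holds for $(f_P-f_B)^2$.*
2. *If $W$ is a good tree in $B$, then $\sum_{y\in W}(f(y)-f_B)^2\le C_\ell\mathcal E(f)$.*
3. *Suppose that a bad $k$-box is adjacent to a good $k$-box $B$. Then it contains a $k$-tree $S$ of bad sites, each with a good neighbour $x'$, all chosen independently of $f$, such that*
$$\sum_{x\in S}(f(x')-f_B)^2\le C_\ell\mathcal E(f).\tag{4.2}$$
4. *If a bad $(k+1)$-box has a good child $B$, then it contains such a $k$-tree satisfying (4.2).*

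*Proof.* (1) We first show by induction that adjacent good $k$-boxes satisfy
$$(f_B-f_{B'})^2\le4^{-k}\mathcal E_{B\cup B'}(f).\tag{4.3}$$
This is trivial for $k=0$. For $k\ge1$, the children of $B$ and $B'$ form a grid with at most two bad vertices. Extend $P\mapsto f_P$ to each bad vertex by copying the value at a good neighbour. This increases the Dirichlet form on the grid by a factor at most $C(d)$, because two good vertices at distance at most three are joined by a good path inside a subcube of side four. The Poincaré inequality on the full grid now gives
$$(f_B-f_{B'})^2\le C(d)\ell_k^{2-d}\sum_{P\sim P'\text{ good}}(f_P-f_{P'})^2\le2d\,C(d)\,\ell_k^{2-d}\,4^{1-k}\mathcal E_{B\cup B'}(f).$$
Since $d\ge3$, (4.3) follows for large $\ell$.

A simple path as in (1) has at most $2\ell_k^d$ steps, and $(2\ell_k^d)^24^{1-k}\le C_\ell3^{-k}$. This gives the first assertion. The second follows by averaging over the good children of $B$.

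(3) Call $B$ the *partner* of the bad box, and suppose $k\ge1$. In the grid of children of the two boxes, let $\mathcal C$ be the good component containing the good children of $B$. At least two bad children of the bad box are adjacent to $\mathcal C$. Otherwise the outer boundary of $\mathcal C$ would have at most two vertices. Then $\mathcal C$ would contain all other vertices, and the bad box would have at most one bad child.

Choose two such children, give each an adjacent partner in $\mathcal C$, and iterate. This produces $S$.

For $x\in S$, let $P_j(x)$ be the partner of its level-$j$ ancestor, and let $X_j(x)$ be the union of that ancestor and its partner. With $P_0(x)=\{x'\}$ we have
$$f(x')-f_B=\sum_{j=1}^k\big(f_{P_{j-1}(x)}-f_{P_j(x)}\big).$$
By (1), the square of the $j$th term is at most $C_\ell3^{-j}\mathcal E_{X_j(x)}(f)$. Each level-$j$ ancestor has $2^j$ leaves, and a site lies in at most $2d$ distinct sets $X_j(x)$. So the $j$th term has $\ell^2(S)$ norm at most $(C_\ell(2/3)^j\mathcal E(f))^{1/2}$. Sum over $j$.

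(2) Use the same telescoping along the good ancestors themselves.

(4) Some bad child is adjacent to a box $B'$ in the good component of $B$ among the children. Apply (3) to $B'$, and note that $2^k(f_B-f_{B'})^2\le C_\ell\mathcal E(f)$ by (1). ∎

## 5. Proof of Theorem 1

For bounded $\beta$, the theorem follows from the moment bound in Proposition 6. So assume that $\beta$ is large. Fix $K$ and $r$, take $z$ and $L$ as in Proposition 6(2), and shift coordinates so that the random cube is $\Delta=\{1,\dots,r\}^d$.

Let $J_0$ be the set of arcs with exactly one endpoint in $\Delta$. Call a cycle, and its arcs, *red* if it meets $J_0$ and *blue* otherwise. Let $b_x$ be the number of blue arcs leaving $x$, and let $Y$ be the number of red cycles. Let $\Sigma$ be the total length of the cycles of length at most $K$ contained in $\Delta$. Then $\Sigma\le\sum_{x\in\Delta}b_x$ and $Y\le|J_0|$.

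**Step 1: a change of measure.** Put
$$\Phi=\Sigma/K-Y\log\theta,\qquad\mathbb Q_A\propto e^\Phi\,\mathbb P_A.$$
Define $\mathbb Q$ by sampling $(z,A)$ from its original law and then $\sigma$ from $\mathbb Q_A$. Proposition 6 therefore remains valid under $\mathbb Q$. Since $\Phi$ and $e^\Phi$ are positively correlated, $\mathbb E_A\Phi\le\mathbb E_{\mathbb Q_A}\Phi$. Hence
$$\mathbb E\Sigma\le\sum_{x\in\Delta}\mathbb E_{\mathbb Q}b_x+K|\log\theta|\,\mathbb E|J_0|.\tag{5.1}$$

Under $\mathbb Q_A$, red cycles have weight $1$ and blue cycles have weights in $[\Theta^{-1},\Theta]$, where $\Theta=e\max(\theta,\theta^{-1})$. Let $I$ be disjoint from $J_0$. Resetting to $1$ the weights of the cycles meeting $I$ gives a $(J_0\cup I)$-neutral law, and changes probabilities by a factor at most $\Theta^{2|I|}$. So Lemma 7 applies to $\mathbb Q_A$, with $J=J_0\cup I$ and $I'=I$, at the cost of this factor.

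If all arcs of $I$ are blue, then $\pi(I)=I$ and
$$\mathcal D_\sigma(f)\ge\mathcal R(f):=\sum_{a\text{ red}}(\nabla_a\tilde f)^2,\qquad\tilde f=f\mathbf 1_\Delta.\tag{5.2}$$

**Step 2: bad boxes are rare.** Declare all sites of $\mathbb Z^d\setminus\Delta$ good. Declare $x\in\Delta$ good if it is regular and $b_x\le M/4$. Use Section 4 with $\ell_k=\ell k$ and $\ell=\ell(d)$ fixed.

Equally many blue arcs enter and leave each site. So an edge carries at least $M/2$ red arcs if it has a good endpoint in $\Delta$. The same is true if it joins a regular site of $\Delta$ to the complement. In particular $\mathcal E(\tilde f)\le2\mathcal R(f)/M$.

For $x\in\Delta$, let $B_j(x)$ be the $j$-box containing $x$. It is good for large $j$, because $\Delta$ then lies in a single child. Let $k(x)$ be the largest $j$ for which $B_j(x)$ is bad, with $k(x)=-1$ if there is none.

As $\tilde f$ has finite support, $\tilde f_{B_j(x)}\to0$. Summing Lemma 8(1) over scales shows that, if $k\ge\max(k(x),0)$ and $B$ is a good child of $B_{k+1}(x)$, then
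$$\tilde f_B^{\,2}\le C3^{-k}\mathcal E(\tilde f).\tag{5.3}$$

Suppose that $k(x)=k\ge0$. Then $B_k(x)$ has a good adjacent sibling $B$. Lemma 8(3) and (5.3) give a tree $S\subset B_k(x)$ of bad sites with $\sum_{y\in S}\tilde f(y')^2\le C\mathcal E(\tilde f)$.

Put $s=\lceil2^{k-1}\rceil$. There is a subset $S'\subset S$ of size $s$ whose sites are either all irregular or all regular. For a fixed $S'$, the first case has probability at most $2e^{-cMs}$. In the second case the edges $yy'$, $y\in S'$, are distinct and each carries at least $M/2$ red arcs. Therefore
$$b_y>M/4\ \text{ for }y\in S',\qquad\sum_{y\in S'}f(y)^2\le\frac CM\mathcal R(f)\ \text{ for all }f.\tag{5.4}$$

Fix $A$ and a regular $S'$. Independently of $\sigma$, choose $I$ by taking four distinct arcs uniformly out of each site of $S'$. On (5.4), $I$ is entirely blue with probability at least $c^s$. On the other hand, fix $I$. By (5.2) and Lemma 7(1), the $\mathbb Q_A$-probability that $I$ is blue and (5.4) holds is at most $(C/M)^{2s}$. Thus (5.4) has probability at most $(C/M)^{2s}$, with a larger $C$.

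A union bound using (4.1) gives, for large $M$,
$$\mathbb Q\big(k(x)\ge0\big)\le\sum_{k\ge0}C^{2^k}M^{-2\lceil2^{k-1}\rceil}\le CM^{-2}.\tag{5.5}$$

**Step 3: the first moment.** A blue arc leaving $x\in\Delta$ has both ends in $\Delta$. For an arc $a$ with both ends in $\Delta$ and $k(a^-)=k(a^+)=-1$, (5.3) gives $f(a^-)^2+f(a^+)^2\le C\mathcal R(f)/M$. By (5.2) and Lemma 7(2),
$$\mathbb Q_A\big(a\text{ is blue},\ k(a^-)=k(a^+)=-1\big)\le C/M.$$
Sum over the arcs leaving $x$. On the event that $k(\cdot)\ge0$ at $x$ or at a neighbour in $\Delta$, use $b_x\le n_x$, Cauchy–Schwarz and (5.5). This gives
$$\mathbb E_{\mathbb Q}b_x\le\frac CM\mathbb En_x+\frac CM\big(\mathbb En_x^2\big)^{1/2}\le C,$$
with $C$ independent of $\beta$, $K$ and $r$.

**Step 4: conclusion.** The cycles of length at most $K$ make at most $\Sigma+K|J_0|$ visits to $\Delta$. By (5.1), the expectation of this quantity is at most $Cr^d+CKMr^{d-1}$. All but $O(rL^{d-1})$ sites of $\Lambda$ are covered by exactly $r^d$ of the possible cubes. Hence
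$$\limsup_{L\to\infty,\ L\text{ even}}\ \sum_{k\le K}k\rho_L(k)\le C+\frac{CKM}r.$$
Let $r\to\infty$. ∎

## 6. Macroscopic loops

Assume (A), and let $L\ge\ell$. Let $\bar k$ be maximal with $\ell^{\bar k}\bar k!\le L$. Take $\ell_k=\ell k$ for $k\ne\bar k$, and $\ell_{\bar k}=\lfloor L/L_{\bar k-1}\rfloor$. These scales satisfy the conditions of Section 4. Put $B_k=\{1,\dots,L_k\}^d$. Then $B_{\bar k}\subset\Lambda$ and $|B_{\bar k}|\ge(1-d/\ell)L^d$.

For $R\subset A$, let $b_x(R)$ be the number of arcs leaving $x$ that are not in $R$. For $0<\eta\le1/4$, a site is *$(R,\eta)$-good* if it is a regular site of $\Lambda$ and $b_x(R)\le\eta M$. Enlarging $R$ preserves goodness of sites, boxes and trees.

A *$k$-anchor* is a set $Z=W_0\cup\dots\cup W_k$, where $W_j$ is a $j$-tree of regular sites in $B_j$. It has at most $2^{k+1}$ sites. By (4.1) there are at most $C_\ell^{2^k}$ possible $k$-anchors.

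Call $R$ *$Z$-admissible* if it is a union of cycles visiting $Z$ and at most one segment $a,\sigma a,\dots,\sigma^ia$ of a further cycle, with $a^-\in Z$. For such $R$ and large $M$, every edge at a good site carries at least $M-2\eta M-1\ge M/3$ arcs of $R$.

**Lemma 9.** *For each $\eta$ there is $\eta'\in(0,1/4]$, independent of $\ell$, with the following property. For $0\le k<\bar k$, let $V_k(\eta)$ be the event that there are a $k$-anchor $Z$ and a $Z$-admissible $R$ such that, with respect to $(R,\eta)$:*

* *$B_{k+1}$ is bad;*
* *some good child of $B_{k+1}$ contains a good $k$-tree $W$ with $\sum_{y\in W}b_y(R)\le\eta'M2^k$.*

*Then $\mathbb P(V_k(\eta))\le\exp(-M^{1/5}2^k)$ whenever $M\ge M_0(\eta,\ell)$.*

*Proof.* Choose an integer $t\ge24$ with $(24/t)^{1/8}\le e^{-9}\eta/(2dH)$. Put $\eta'=1/t$, $s=\lceil2^{k-1}\rceil$ and $q=\lceil\sqrt M\rceil$.

On $V_k(\eta)$, Lemma 8(2), Lemma 8(4) and the triangle inequality give a $k$-tree $S\subset B_{k+1}$ of bad sites such that, for all $f$,
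$$\sum_{x\in S}f(x)^2\le2\sum_{y\in W}f(y)^2+\frac{C_\ell}M\sum_{a\in R}(\nabla_af)^2.\tag{6.1}$$
Choose $S'\subset S$ of size $s$ whose sites are all regular or all irregular. There are at most $C_\ell^{2^k}$ possible triples $(S',W,Z)$, so we fix one. The irregular case has probability at most $e^{-cMs}$.

Now fix $A$ such that $S'\cup W\cup Z$, which has at most $7s$ sites, is regular. By Lemma 5(2),
$$\mathbb P_A\big(Y(Z)>M^{1/4}s\big)\le M^{Cs}e^{-M^{1/4}s}.$$
Let $E$ be the event that $V_k(\eta)$ occurs with this triple and $Y(Z)\le M^{1/4}s$. For each routing in $E$, fix a corresponding $R$.

*Choosing the cuts.* Independently of $\sigma$, choose $I$ by taking $q$ distinct arcs uniformly out of each site of $S'$. Choose $J_1$ by taking $tq$ distinct arcs uniformly out of each site of $W$. On $E$, the probability that $I\cap R=\emptyset$ and $J_1\subset R$ is, for large $M$, at least
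$$\Big(\frac\eta{2dH}\Big)^{qs}\prod_{y\in W}\Big(1-\frac{2b_y(R)}M\Big)^{tq}\ge\Big(\frac{\eta\,e^{-8}}{2dH}\Big)^{qs}.\tag{6.2}$$
Here we used $1-u\ge e^{-2u}$ for $0\le u\le1/2$, and $2^k\le2s$.

Suppose that this happens. Let $J_2$ consist of one arc leaving $Z$ from each cycle in $R$, together with the first arc of the segment if there is one. Put $J=I\cup J_1\cup J_2$.

A cycle meeting $I$ is either disjoint from $R$ or is the cycle containing the segment. In the latter cycle, the arcs outside $R$ form an interval. Let $I'$ be $I$ with its last element in that interval removed, if there is one. Since $J\setminus I\subset R$, the strands from $I'$ avoid $R$ and end in $I$.

Every arc of $R$ lies on a cycle meeting $J$, so $R\subset R_\sigma\cup(J\setminus I)$. For $f\ge0$ we therefore have
$$\sum_{a\in R}(\nabla_af)^2\le\mathcal D_\sigma(f),\qquad tq\sum_{y\in W}f(y)^2\le\mathcal D_\sigma(f).$$
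By (6.1), for large $M$,
$$\sum_{a\in I}f(a^-)^2\le\Big(\frac2t+\frac{C_\ell q}M\Big)\mathcal D_\sigma(f)\le\frac3t\mathcal D_\sigma(f).$$
Thus the event $E'$ of Lemma 7(1) occurs for $(I',I,J)$, with $\delta=3/t$.

*Bounding $E'$.* Fix $(I',I,J)$, and let $Y\le Y(S'\cup W\cup Z)$ be the number of cycles meeting $J$. The law $\mathbb Q\propto\theta^{-Y}\mathbb P_A$ is $J$-neutral. Cauchy–Schwarz, Lemma 5(2) and Lemma 7(1) give
$$\mathbb P_A(E')\le\big(\mathbb Q(E')\,\mathbb E_A\theta^{-Y}\,\mathbb E_A\theta^{Y}\big)^{1/2}\le(24/t)^{qs/8}M^{Cs}.$$
The set $J_2$ consists of at most $M^{1/4}s$ arcs chosen among at most $4sdHM$. So, given $(I,J_1)$, there are at most $\exp(CsM^{1/4}\log M)$ choices of $(J_2,I')$. Dividing by (6.2) and using the choice of $t$, we obtain
$$\mathbb P_A(E)\le\exp\big(-qs+CsM^{1/4}\log M\big).$$
Add the three bounds and sum over the triples. ∎

### Proof of Theorem 2

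Fix $\eta$, take $\eta'$ from Lemma 9, and put $\eta_1=\eta'/2$. Take $\ell\ge2d$ so large that $\zeta:=2\ell^{-d}\le\eta'/8$.

Let $\Omega$ be the event that the corner site $B_0$ is regular and that none of the events $V_k(\eta)$, $V_k(\eta_1)$ occurs. Then $\mathbb P(\Omega^c)\to0$ as $\beta\to\infty$, uniformly in $L$. In Steps 1 and 2 we work on $\Omega$.

Write $B=B_{\bar k}$. Call a site of $B$ a *core* site if it and all its ancestors up to $B$ are good. If $B$ is good, at most $|B|\sum_k\ell_k^{-d}\le\zeta|B|$ of its sites are not core sites.

**Step 1: growing a good network.** Let $R(Z)$ be the union of all cycles visiting $Z$. We construct $k$-anchors $Z_k$ such that $B_{k+1}$ is $(R(Z_k),\eta_1)$-good.

Start with $Z_0=W_0=B_0$. For $k\ge1$, choose a tree $W_k$ in $B_k$ that is good for $(R(Z_{k-1}),\eta_1)$, and put $Z_k=Z_{k-1}\cup W_k$. In both cases $B_k$ and $W_k$ are good for $(R(Z_k),\eta_1)$, and $b_y(R(Z_k))=0$ on $W_k$. Since $V_k(\eta_1)$ fails, $B_{k+1}$ is good.

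Put $Z=Z_{\bar k-1}$ and $R_0=R(Z)$. Then $B$ is $(R_0,\eta_1)$-good. The choice of $t$ ensures $\eta_1\le\eta$, so $B$ is also $(R_0,\eta)$-good.

**Step 2: removing a light family of cycles.** Let $\mathcal A$ be any family of cycles of total length at most $\eta'M|B|/8$. Delete these cycles from $R_0$ one at a time. Root each at an arc leaving $Z$ and delete its arcs in reverse order, so that all intermediate sets are $Z$-admissible. We claim that $B$ stays good at threshold $\eta$.

Otherwise, let $R$ be the first set for which $B$ is bad. One deletion affects only one site, so $B$ has exactly two bad children. Choose a good child uniformly, and a good tree $W$ in it by successive uniform choices. Any given site is the value of a uniform leaf of $W$ with probability at most
$$|B|^{-1}\prod_k(1-2\ell_k^{-d})^{-1}\le2/|B|.$$
At a core site $y$ of $(R_0,\eta_1)$, $b_y(R)$ is at most $\eta_1M$ plus the number of visits of $\mathcal A$ to $y$. At any other possible leaf, $b_y(R)\le\eta M\le M$. So the mean of $2^{-(\bar k-1)}\sum_{y\in W}b_y(R)$ is at most
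$$\eta_1M+\frac2{|B|}\cdot\frac{\eta'M|B|}8+2\zeta M\le\eta'M.$$
Some choice of $W$ then realizes $V_{\bar k-1}(\eta)$, a contradiction.

At the end of the deletion, no arc of $\mathcal A$ remains and $B$ is good. Hence $\mathcal A$ makes more than $\eta M$ visits to at most $\zeta|B|$ sites of $B$.

**Step 3: conclusion.** Call a cycle *short* if its length is at most $\lambda:=\eta'ML^d/32$. Group the short cycles into at most $1+|A|/\lambda$ families, each of total length at most $2\lambda\le\eta'M|B|/8$.

Call a site *exceptional* if some short cycle visits it more than $\eta M$ times. By Step 2 and the bound $\mathbb E|A|\le CML^d$, the expected fraction of exceptional sites is at most
$$p:=d/\ell+C\zeta/\eta'+\mathbb P(\Omega^c).$$
Use Lemma 5(1) for the cycles making at most $\eta M$ visits to a site, and Cauchy–Schwarz for the visits to exceptional sites. This gives
$$\sum_{k\le\lambda}k\rho_L(k)\le\max(1,\theta)\,\eta M+CM\sqrt p.$$
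Proposition 6 gives $\sum_kk\rho_L(k)\ge M/2$. Choose $\eta$ small, then $\ell$ large, then $\beta_0$ large. The theorem follows with $\kappa=c_0\eta'/32$ and $L_0=\ell$. ∎

### Proof of Corollary 3

For the spin weight and $x\ne y$, we have the identity ([QT]; see [FQQT, proof of Proposition 5.2])
$$\langle\varphi_x^1\varphi_y^1\varphi_x^2\varphi_y^2\rangle=\frac1{2N}\,\mathbb E\sum_\gamma\frac{n_x(\gamma)\,n_y(\gamma)}{(n_x+\theta)(n_y+\theta)},\tag{6.3}$$
where $n_x(\gamma)$ counts the visits of the loop $\gamma$ to $x$. Let $v_\gamma$ count its visits to regular sites.

Apply Theorem 2 with $\varepsilon=1/2$. By Proposition 6, the loops longer than $\kappa n_*L^d$ satisfy $\mathbb E\sum v_\gamma\ge cML^d$, and their expected number is at most $C$. Cauchy–Schwarz gives $\mathbb E\sum v_\gamma^2\ge cM^2L^{2d}$. So the sum of (6.3) over $x\ne y$ is at least $cL^{2d}-L^d$.

Given all the absolute values $|\varphi_x^i|$, the signs of the $N$ components are independent ferromagnetic Ising models. Their two-point functions lie in $[0,1]$. Hence the left side of (6.3) is at most $\langle\varphi_x^1\varphi_y^1\rangle=\langle\varphi_x\cdot\varphi_y\rangle/N$. ∎

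## 7. Proof of Proposition 6

We use the unoriented representation, on the box or on the torus. Add two links to an edge $e=xy$. Deleting the two new ends at $x$, and joining their partners if they were not paired together, is a $(2n_x+1)$-to-one map on pairings. The same holds at $y$, and the number of cycles changes by at most three. Hence the law $p$ of $m_e$ given the other link numbers, which is supported on one parity class, satisfies
$$\frac{p(j+2)}{p(j)}\asymp\frac{\beta^2\bar g(n_x)\bar g(n_y)}{(j+1)^2},\tag{7.1}$$
where $n_x,n_y\ge j/2$ are evaluated at $m_e=j$.

For $n\ge n_*$ we have $2d\beta\bar g(n)\le n_*+1$. So the ratio (7.1) is at most $1/4$ for $j\ge C_1(n_*+1)$, with $C_1$ a large constant. Therefore
$$\mathbb P\big(m_e\ge C_1(n_*+1)+u\ \big|\ \text{other link numbers}\big)\le C2^{-u},\qquad u\ge0.\tag{7.2}$$
This proves the moment bound. From now on $\beta$ is large. Call $e$ *high* if $m_e>3C_1n_*$. This has conditional probability at most $Ce^{-cn_*}$.

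**Case (A).** Suppose that no other edge at $x$ or $y$ is high and that $j\le n_*$. Then $n_x,n_y\le Cn_*$. Since $2d\beta\bar g(n_*-1)>n_*$, the doubling condition gives $\beta\bar g(n_x),\beta\bar g(n_y)\ge cn_*$. So (7.1) is at least $2$ for $j\le2c_0n_*$, if $c_0$ is small.

Call $e$ *low* if $m_e<M=c_0n_*$ and no adjacent edge is high. This too has conditional probability at most $Ce^{-cn_*}$.

With $H=3C_1/c_0$, every irregular site has a high or low edge within distance two. Select at least $c|F|$ sites of $F$ at mutual distances at least ten, sum over the choices of these edges, and condition successively. This proves (1), and hence (2).

**Case (B).** First work on the torus of even side $L$. Colour each cycle with one of $N$ colours. Let $\xi_x=(m_e^i)_{e\ni x,\,i\le N}$ record the numbers of links of each colour at $x$. Put $2n^i=\sum_{e\ni x}m_e^i$, which is even, and $n=\sum_in^i$. Summing over pairings, a consistent family $(\xi_x)$ has weight $\prod_xw(\xi_x)$, where
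$$w(\xi)=\beta^nU(n)\,\frac{\prod_i(2n^i-1)!!}{\prod_{e,i}\sqrt{m_e^i!}}=\psi(n)\Big(P(\xi)\prod_i4^{-n^i}\binom{2n^i}{n^i}\Big)^{1/2}.$$
Here $\psi(n)=(2d\beta)^nU(n)$, and $P(\xi)$ is the probability of obtaining $\xi$ by throwing $2n^i$ balls of each colour $i$ uniformly onto the $2d$ edges.

Given the colour counts on the edges crossing a reflection plane, the two halves of the torus are independent and have mirror-image laws. So the measure is reflection positive. Reflecting one pattern $\xi$ to every site gives a configuration of weight $w(\xi)^{L^d}$. The partition function is therefore at least $(\max w)^{L^d}$.

The chessboard estimate [FILS] bounds the probability of prescribed patterns by the product of the $L^d$-th roots of the probabilities of these reflected configurations. Thus
$$\mathbb P_{\rm tor}\big(\xi_x=\xi^{(x)}\text{ for all }x\in F\big)\le\prod_{x\in F}\frac{w(\xi^{(x)})}{\max w}.$$
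We estimate the factors as follows.

* Using one colour and the most likely split gives $\max w\ge\psi(n_*)n_*^{-C}$.
* Since $\psi(n+1)/\psi(n)=2d\beta g(n)/(n+1)$, the definition of $n_*$ gives $\psi(n)\le C\psi(n_*)e^{-c\max(n,n_*)}$ for $n\notin[n_*/2,2n_*]$.
* If $n\in[n_*/2,2n_*]$ and some $m_e<n_*/(4d)$, the Chernoff bound gives $P(\xi)\le e^{-cn_*}$.

There are polynomially many patterns for each $n$. So, with $M=n_*/(4d)$ and $H=16d$, the bound (1) holds on the torus.

The measure on the box is the torus measure conditioned on the wrap-around edges being empty. We claim that this event has probability at least $e^{-O(L^{d-1})}$, where the constant may depend on $\beta$.

Indeed, by (7.2), with probability at least $e^{-O(L^{d-1})}$ no edge touching the inner boundary $\partial\Lambda$ is high. For such link numbers, empty the wrap-around edges. Then restore parity by adding at most one link to each edge of a spanning tree of $\partial\Lambda$, which is possible because the number of odd sites is even. This map is at most $e^{O(L^{d-1})}$-to-one. It affects only pairings at $\partial\Lambda$, where local times are bounded. Since $U>0$, it changes weights by a factor $e^{O(L^{d-1})}$. This proves the claim.

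Finally, split the translates $z+F$ into $r^d$ families of pairwise disjoint sets. In a family of size $\nu$, let $X$ count the entirely irregular translates, and put $p_F=e^{-cM|F|}$. Expanding the product gives $\mathbb E_{\rm tor}2^X\le(1+p_F)^\nu$. By Jensen's inequality and the claim, on the box
$$(\log2)\,\mathbb EX\le p_F\nu+O(L^{d-1}).$$
Sum over the families and divide by the number of translates. Since $1/\log2<2$ and there are finitely many $F$, (2) follows for large even $L$. ∎
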